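\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eo}{e_{\mathrm{orb}}}
\newcommand{\Om}{\Omega^{[1]}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
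\numberwithin{equation}{section}

\title{Global $F$-regularity for klt weak del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 13A35, 14G17}
\keywords{klt del Pezzo surfaces, global $F$-regularity, Bogomolov's inequality}

\begin{document}

\begin{abstract}
We show that a projective klt surface $X$ in characteristic $p>5$ with $-K_X$ nef and big is globally $F$-regular as soon as $K_X^2>32/p^2$. This removes the hypothesis of canonical singularities from a theorem of Kawakami and Tanaka. The optimal threshold for $K_X^2$ is shown to be asymptotic to $16/p^2$, and to be infinite when $p\leq 5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

All varieties are defined over an algebraically closed field $k$ of characteristic $p>0$. Global $F$-regularity is the Frobenius counterpart of being of Fano type, but a Fano variety need not have this property, and one would like a numerical condition that guarantees it. Extending the work of Hara \cite{Har98a} on smooth del Pezzo surfaces, Kawakami and Tanaka found such a condition for canonical surfaces.

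\begin{thm}[\cite{KT25}]\label{t:KT}
A canonical projective surface $X$ with $-K_X$ nef and big is globally $F$-regular if $p>5$. The same holds for $p=5,3,2$ provided that $K_X^2\geq 2,4,5$, respectively.
\end{thm}

For klt surfaces no assumption on $p$ alone is enough: Cascini, Tanaka and Witaszek \cite{CTW18} constructed non-$F$-split klt del Pezzo surfaces in every characteristic. In the positive direction, boundedness yields global $F$-regularity when $p$ is large compared with the Gorenstein index, without an explicit bound (cf.\ \cite{CTW17}). Liu and Pande \cite[Theorem 5.4]{LP26} treated, for $p>5$, the surfaces that are not weakly exceptional, and asked for a better understanding of the remaining failures \cite[Remark 5.5]{LP26}.

The purpose of this paper is to show that, even for arbitrary klt singularities, it is enough to know $p$ and the degree.

\begin{theo}\label{t:A}
Let $X$ be a projective klt surface in characteristic $p>5$ such that $-K_X$ is nef and big. If
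\[
K_X^2>\frac{32}{p^2},
\]
then $X$ is globally $F$-regular. In particular, $X$ is globally $F$-regular if $rK_X$ is Cartier for a positive integer $r$ with $p^2>32r$.
\end{theo}

The case $r=1$ is the first assertion of Theorem \ref{t:KT}, of which we obtain a new proof. The next result shows that the range $p>5$ and the order $p^{-2}$ are both optimal, and it identifies the best asymptotic constant. Let $v(p)$ be the supremum of $K_X^2$ over all klt del Pezzo surfaces $X$ in characteristic $p$ that are not globally $F$-regular.

\begin{theo}\label{t:B}
The following hold.
\begin{enumerate}
\item If $p\leq5$, then $v(p)=\infty$. This remains true if only cyclic quotient singularities are allowed.
\item If $p>5$, then $\dfrac{16}{(p+5)(p+7)}\leq v(p)\leq\dfrac{32}{p^2}$.
\item We have $\lim_{p\to\infty}p^2v(p)=16$.
\end{enumerate}
\end{theo}

\begin{rem}
By (1), the second assertion of Theorem \ref{t:KT} has no analogue for klt surfaces, or even for strongly $F$-regular ones. We do not determine the individual values $v(p)$ for $p>5$. The smallest constant that can replace $32$ in the degree bound for all $p>5$ at once lies between $289/15$ and $32$ (Example \ref{e:JK}).
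\end{rem}

Let us describe the proof of Theorem \ref{t:A}. It is the combination of two inequalities for the orbifold Euler number.

\begin{theo}\label{t:C}
Let $X$ be a klt del Pezzo surface in characteristic $p>5$ that is not $F$-split. Then
\begin{enumerate}
\item $p^2K_X^2\leq4\,\eo(X)$, and
\item $\eo(X)\leq8$.
\end{enumerate}
\end{theo}

As in \cite{Har98a,KT25}, the failure of $F$-splitting gives a nonzero class $\xi\in H^1(X,\Om_X(pK_X))$. In those papers the group is computed from equations of $X$, which are not available to us. We instead regard $\xi$ as an extension of rank three and apply Bogomolov's inequality, in the spirit of Reider's method \cite{Rei88}. If (1) fails, then $\xi$ is killed by a curve of small degree. This produces closed $1$-forms with poles along the curve, and we exclude them by studying their leading terms with the Cartier operator (Proposition \ref{p:key}).

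For (2), we extract one exceptional curve and run a minimal model program while increasing its coefficient, as in \cite{KM99,CTW17}. The main point is to bound the total contribution of the singular points absorbed in this process, which we do by a convexity argument in a plane lattice. The same program, together with a reduction of pole orders on a canonical del Pezzo surface, gives Theorem \ref{t:B}(3).

\section{Preliminaries}

\subsection{Notation and terminology}
From now on $p>5$, except in Example \ref{e:small}.
\begin{enumerate}
\item We use \cite{Kol13} for singularities of pairs, their classification in dimension two, and adjunction. The log discrepancy of a prime divisor $\Gamma$ over $X$ is denoted by $a(\Gamma)$. A curve and its strict transforms are denoted by the same letter.
\item A \emph{klt del Pezzo surface} is a projective klt surface with $-K_X$ ample, and we then put $A=-K_X$. Such a surface, its minimal resolution, and their birational contractions are rational surfaces of del Pezzo type. On them the nef cone is rational polyhedral, nef divisors are semiample, and an MMP can be run for any divisor.
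\item A chain of smooth rational curves with self-intersections $-b_1,\dots,-b_\ell$ is written $[b_1,\dots,b_\ell]$.
\item A klt surface point $x$ is formally the quotient of $\mathbb A^2$ by a finite linearly reductive group scheme acting freely outside the origin \cite{LMM}. Its \emph{order} $n_x$ is the length of this group scheme. For a cyclic quotient it is the determinant of the exceptional chain, and $n_x\geq3$ if $x$ is not Gorenstein. The identity component is $\mu_q$ for a power $q\geq 1$ of $p$. Thus $x$ has a Galois cover of degree prime to $p$, \'etale in codimension one, by $\mathbb A^2/\mu_q$. We call it the \emph{toric cover}.
\item For a locally closed subset $U$ of a klt surface, put $\eo(U)=e(U)-\sum_{x\in U}(1-1/n_x)$, where $e$ is the $\ell$-adic Euler characteristic.
\end{enumerate}

\subsection{\texorpdfstring{$F$}{F}-splitting and global \texorpdfstring{$F$}{F}-regularity}
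We follow the definitions of \cite[Section 2.2]{KT25}, and we use the following results.
\begin{enumerate}
\item[(F1)] Klt surfaces are strongly $F$-regular \cite{Har98b}. A pair $(\P^1,\sum(1-1/m_i)P_i)$ with $m_i\in\Z_{>0}$ and boundary of degree less than $2$ is globally $F$-regular \cite[Theorem 4.2]{Wat91}.
\item[(F2)] An $F$-split klt del Pezzo surface is globally $F$-regular, by (F1) and \cite[Section 3.3]{KT25}.
\item[(F3)] Both properties descend along birational morphisms. Conversely, let $g\colon S\to Z$ be birational and $K_S+B_S=g^*(K_Z+B)$ with $B_S\geq0$. If $(Z,B)$ is globally $F$-regular, so is $S$. If $(Z,B)$ is $F$-split and the Cartier index of $K_Z+B$ is prime to $p$, then $S$ is $F$-split (\cite[Proposition 2.11]{HX15}, \cite[Section 2.2]{KT25}).
\item[(F4)] Let $(Z,C+B)$ be an lc pair on a surface of del Pezzo type, where $C$ is a prime divisor not contained in $\Supp B$ and $K_Z+C+B$ has index prime to $p$. By \cite[Lemmas 2.7--2.9]{CTW17}, it is $F$-split in each of the following cases.
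\begin{enumerate}
\item[(a)] $C$ is normal, $(C,\Diff_C(B))$ is $F$-split, and $-(K_Z+C+B)$ is either ample, or numerically the pullback of an ample divisor by a Mori fibration $Z\to\P^1$ for which $C$ is horizontal.
\item[(b)] The pair is not plt and $(p-1)(K_Z+C+B)\sim0$.
\end{enumerate}
\item[(F5)] On a klt del Pezzo surface $X$, we have $H^1(X,\cO_X(D))=0$ for every Weil divisor $D$ with $D-K_X$ ample \cite[Theorem 1.1]{ABL22}. Moreover, $\Om_X$ contains no subsheaf $\cO_X(D)$ with $D$ big \cite[Theorem 1.2]{Kaw22}.
\end{enumerate}

\subsection{Reflexive differentials and Chern classes}
Let $X$ be a klt del Pezzo surface and $Y\to X$ its minimal resolution, with reduced exceptional divisor $E$. We write $\Om_X(D)=(\Omega^1_X\otimes\cO_X(D))^{**}$, and $\cC$ denotes the Cartier operator on closed rational forms.

\begin{lem}\label{l:slope}
If $\cO_X(N)\subset\Om_X$, then $A\cdot N\leq0$.
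\end{lem}

\begin{proof}
It suffices to show $H\cdot N\leq0$ when $H$ spans an extremal ray of the nef cone. Such an $H$ is pulled back by a contraction $X\to X'$, where $X'$ is $\P^1$ or a klt del Pezzo surface of Picard rank one. In the first case, the restriction of $\Om_X$ to a general fibre is an extension of $\cO(-2)$ by $\cO$. In the second case, the pushforward of $N$ is not ample by (F5).
\end{proof}

\begin{lem}\label{l:log}
Let $\pi\colon Z\to X$ be a resolution, $\Gamma\subset Z$ a prime divisor, and $G$ a Weil divisor on $X$. At the generic point of $\Gamma$, local sections of $\Om_X(G)$ lie in $\Omega^1_Z(\log\Gamma)(\lfloor\pi^*G\rfloor)$.
\end{lem}

\begin{proof}
This is a form of the logarithmic extension theorem (cf.\ \cite{Kaw22}). Tamely ramified extensions preserve logarithmic forms, so we may pass to the toric cover. There a section is a sum of terms $f\,d\log u$, where $f$ is a section of $\cO(G)$ and $u$ is a monomial.
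\end{proof}

Following Mumford \cite{Mum83}, choose a finite normal cover $\varphi\colon X'\to X$ that factors formally through the chart $\mathbb A^2$ at every point over $\operatorname{Sing}X$. For a reflexive sheaf $\cE$, the sheaf $(\varphi^*\cE)^{**}$ is locally free. We define $c_2(\cE)$ as its second Chern number divided by $\deg\varphi$. The Whitney formula holds for locally split exact sequences. If $\cE$ has a filtration with torsion-free quotients $\cG_j$, then $\mathrm{ch}_2(\cE)\leq\sum\mathrm{ch}_2(\cG_j^{**})$.

By Lemma \ref{l:slope} and \cite[Theorem 2.1]{MR83}, $A$-semistable sheaves are strongly semistable (see also \cite[Section 2]{Lan04}, which applies on $Y$). They therefore satisfy Bogomolov's inequality, by \cite[Theorem 3.2]{Lan04} on a resolution of $X'$. Consequently, if the $\cG_j$ are the Harder--Narasimhan factors of $\cE$ with respect to $A$, then
\begin{equation}\label{e:Bog}
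c_1(\cE)^2-2c_2(\cE)\leq\sum_j\frac{c_1(\cG_j)^2}{\operatorname{rk}\cG_j}.
\end{equation}

\begin{lem}\label{l:c2}
We have $c_2(\Om_X)\leq\eo(X)$.
\end{lem}

\begin{proof}
We have $c_2(\Omega^1_Y(\log E))=e(X\setminus\operatorname{Sing}X)$. On a resolution of $X'$ dominating $Y$, the bundles induced by $\Om_X$ and $\Omega^1_Y(\log E)$ agree away from the fibres over $\operatorname{Sing}X$. Hence $c_2(\Om_X)-c_2(\Omega_Y^1(\log E))$ is a sum of local terms $\epsilon_x$. These depend only on the formal germ at $x$, and can be computed on any log resolution. Passing to the toric cover multiplies $\epsilon_x$ by the degree $n_x/q$, since both sheaves pull back to their counterparts.

For $\mathbb A^2$ blown up at the origin, the local term is $1$. For $\mathbb A^2/\mu_q$ with $q>1$, there is a Laurent monomial $u$ that is not a $p$-th power and whose orders along both boundary curves are divisible by $p$. Then $d\log u$ is a nowhere vanishing section of both bundles, so the local term is $0$. Thus $\epsilon_x\in\{0,1/n_x\}$.
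\end{proof}

\section{Proofs of main theorems}

\subsection{A criterion for \texorpdfstring{$F$}{F}-splitting: Proof of Theorem \ref{t:C}(1)}

In this subsection and the next, $X$ is a klt del Pezzo surface that is not $F$-split. We fix a divisor $K_X$, so that differentiation of rational functions maps $\cO_X(pK_X)$ to $\Om_X(pK_X)$.

By Serre duality, the Frobenius map $H^2(X,\cO_X(K_X))\to H^2(X,\cO_X(pK_X))$ is zero. Represent a generator of the source by a \v Cech cocycle $\eta$ on an affine cover $\{U_i\}$. Then $\eta^p$ is the coboundary of a cochain $(g_{ij})$ of $\cO_X(pK_X)$, and we set
\[
\xi=[dg_{ij}]\in H^1(X,\Om_X(pK_X)).
\]

\begin{lem}\label{l:closed}
Let $G\geq0$ be a Weil divisor with $2A\cdot G<(p+1)A^2$. Suppose that $dg_{ij}=\omega_i-\omega_j$ for some $\omega_i\in H^0(U_i,\Om_X(pK_X+G))$. Then the $\omega_i$ are closed, the rational form $\sigma=\cC(\omega_i)$ does not depend on $i$, and $G\neq0$.
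\end{lem}

\begin{proof}
The forms $d\omega_i$ glue to a section of $\cO_X((p+1)K_X+2G)$, which has negative degree. So they vanish. As $\cC$ kills exact forms, $\sigma$ is well defined.

Suppose $G=0$. Then $\sigma\in H^0(X,\Om_X(K_X))$, which is zero by Lemma \ref{l:slope}. Thus, on the smooth locus, $\omega_i$ is a section of $F_*\cO_X(pK_X)/\cO_X(K_X)$, embedded by $d$. This sheaf is reflexive because $X$ is $F$-pure. Hence $\omega_i=dh_i$ with $h_i\in H^0(U_i,\cO_X(pK_X))$. It follows that $g_{ij}-h_i+h_j=u_{ij}^p$ for sections $u_{ij}$ of $\cO_X(K_X)$, so $\eta$ is a coboundary. This is a contradiction.
\end{proof}

\begin{prop}\label{p:key}
Let $G\geq0$ be a Weil divisor such that $pA-G$ is big and $2A\cdot G<(p+1)A^2$. Then the image of $\xi$ in $H^1(X,\Om_X(pK_X+G))$ is nonzero.
\end{prop}

\begin{proof}
Suppose not, and take $\omega_i$ and $\sigma$ as in Lemma \ref{l:closed}. After decreasing $G$, we may assume that it is exactly the polar divisor of the $\omega_i$, viewed as rational sections of $\Om_X(pK_X)$. We still have $G\neq0$. Let $\pi\colon Z\to Y\to X$ be the minimal log resolution of $(X,G)$, and let $D$ be a connected component of the reduced divisor $\pi^{-1}(\Supp G)$.

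\medskip\noindent\textbf{Step 1: leading terms.}
For a component $\Gamma$ of $D$, let $c_\Gamma\geq0$ be the least rational number such that $\omega_i$ lies in $\Omega^1_Z(\log\Gamma)(\lfloor p\pi^*K_X+c_\Gamma\Gamma\rfloor)$ at the generic point of $\Gamma$. Here $i$ is any index for which $\pi^{-1}(U_i)$ meets $\Gamma$. By Lemma \ref{l:log}, $c_\Gamma$ is independent of $i$ and is at most $\mult_\Gamma\pi^*G$. Put
\[
R=p\pi^*K_X+\sum_{\Gamma\subset D}c_\Gamma\Gamma .
\]
Then $-R$ is big, and $\omega_i$ is a section of $\Omega^1_Z(\log D)(\lfloor R\rfloor)$ near $D\cap\pi^{-1}(U_i)$.

Call a component $\Gamma$ \emph{bad} if $R\cdot\Gamma<0$. Let $\Gamma$ be bad, let $m=\mult_\Gamma R$, and let $t$ be a rational function vanishing to order one along $\Gamma$. An exceptional curve with $c_\Gamma=0$ is not bad. Hence $m\in\Z$, and $t^m\omega_i$ has nonzero image in $\Omega^1_Z(\log\Gamma)|_\Gamma$. Its residue does not depend on $i$. A nonzero residue would give a nonzero section of $\cO_\Gamma(\lfloor R\rfloor)$, whereas $\lfloor R\rfloor\cdot\Gamma\leq R\cdot\Gamma<0$.

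So $t^m\omega_i$ is regular along $\Gamma$. By the choice of $G$, this forces $c_\Gamma>0$ even if $\Gamma$ is not exceptional. Therefore
\[
\beta=(t^m\omega_i)|_\Gamma
\]
is a nonzero rational $1$-form on $\Gamma$ that is independent of $i$. The form $d(t^m\omega_i)=m\,d\log t\wedge t^m\omega_i$ is regular along $\Gamma$ and has residue $m\beta$. Thus $p\mid m$.

\medskip\noindent\textbf{Step 2: contractions.}
By a \emph{model} we mean a morphism $g\colon Z\to V$ obtained by successively contracting components of $D$ that have negative self-intersection and are negative against $K+D$. Pushforwards carry the subscript $V$, and $A_V=g_*\pi^*A$. The pair $(V,D_V)$ is dlt. For a component $\Gamma$ of $D_V$ and $y\in\Gamma$, put $m_y=\infty$ if $y$ is a node of $D_V$, and $m_y=n_y$ otherwise. Call $y$ \emph{wild} if $m_y$ is finite and divisible by $p$. Set
\[
\chi=(K_V+D_V)\cdot\Gamma=\deg K_\Gamma+\sum_y\Bigl(1-\frac1{m_y}\Bigr),
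\qquad w=\sum_{y\text{ wild}}\frac1{m_y}.
\]

\begin{claim*}
If $\Gamma$ is not bad, then $R_V\cdot\Gamma\geq0$. If $\Gamma$ is bad, then $R_V\cdot\Gamma\geq-\chi-w$. In either case, $\chi<0$ implies $R_V\cdot\Gamma\geq0$ and $\Gamma^2<0$.
\end{claim*}

We argue by induction on the number of contractions. The last assertion, applied to the earlier models, gives $g^*R_V\geq R$. This proves the first assertion.

Let $\Gamma$ be bad. Put $R'=R_V-m\operatorname{div}(t)$ and
\[
o_y=1+\ord_y\beta+\mult_y(R'|_\Gamma),
\qquad\text{so that}\qquad
\sum_y(o_y-1)=\deg K_\Gamma+R_V\cdot\Gamma .
\]
On $Z$ we have $o_y\geq0$ for all $y$ by Step 1. The same holds on $V$, because $g^*R_V\geq R$. To prove the second assertion, it suffices to show that $o_y\geq1/m_y$ when $m_y$ is finite and prime to $p$.

Near such a point, $R'=pR''$ for a Weil divisor $R''$, since $p\mid m$. The form $t^{m/p}\sigma=\cC(t^m\omega_i)$ is a section of $\Om_V(R'')$ near $y$. Indeed, this can be checked along each prime divisor separately, with a suitable $i$. Pass to the local cyclic cover of degree $m_y$, on which both $V$ and $\Gamma$ become smooth, and let $h$ be an equation of $R''$ there. Then $\cC(h^p\beta)$ is the restriction of the regular form $ht^{m/p}\sigma$. The Cartier operator preserves simple poles, so $h^p\beta$ does not have a simple pole. Its order is $m_yo_y-1\geq-1$, and hence $o_y\geq 1/m_y$.

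Finally, suppose $\chi<0$. Then $\Gamma\cong\P^1$, and either at most two of the $m_y$ exceed $1$, or these form one of the triples $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. As $p>5$, we get $\chi+w\leq0$ in every case. So $R_V\cdot\Gamma\geq0$. Since $-R_V$ is big, $\Gamma$ is not nef. The claim follows.

\medskip\noindent\textbf{Step 3: $D$ is not negative definite.}
Put $L=\sum_{\Gamma\subset D}a(\Gamma)\Gamma$. Near $D$ we have $K_Z+D=L-\pi^*A$. If $D$ were negative definite, then $(K_V+D_V)\cdot L_V<0$ on every model with $D_V\neq0$. We could then contract until $D_V$ is a single curve $\Gamma$, and this curve has $\chi<0$. As $g^*\Gamma$ has support $D$, which contains a component of $G$, we have $A_V\cdot\Gamma>0$. Thus $R_V\cdot\Gamma=c_\Gamma\Gamma^2-pA_V\cdot\Gamma<0$, contrary to the claim.

\medskip\noindent\textbf{Step 4: reduction to one configuration.}
Set
\[
\lambda=\frac{2p}{p-1},\qquad J=R+\lambda(K_Z+D),\qquad H=\sum c_\Gamma\Gamma+\lambda L.
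\]
Near $D$ we have $J=H-(p+\lambda)\pi^*A$.

Let $\Gamma\subset D$ be a component of $G$ of multiplicity $s$. If $s=1$, then $c_\Gamma=0$, because a closed form with a simple pole is logarithmic. If $s\geq2$, then $c_\Gamma+\lambda\leq s+\lambda\leq\lambda s$. Hence $\pi_*H\leq\lambda G$.

Let $P$ be the nef part of the Zariski decomposition of $H$. We have $0\leq P\leq H$, and $P\neq0$ by Step 3. So
\[
0<\pi^*A\cdot P\leq\lambda A\cdot G<\tfrac12\lambda(p+1)A^2=(p+\lambda)A^2.
\]
The Hodge index theorem now gives $J\cdot P=P^2-(p+\lambda)\pi^*A\cdot P<0$.

Contract components with $\chi<0$ and $J_V\cdot\Gamma<0$ for as long as they exist, which is possible by the claim. On the resulting model $J\geq g^*J_V$, so $J_V\cdot P_V<0$. Hence some component $\Gamma$ satisfies $J_V\cdot\Gamma=R_V\cdot\Gamma+\lambda\chi<0$, and it has $\chi\geq0$. By the claim, $\Gamma$ is bad and
\begin{equation}\label{e:w}
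0\leq\chi\leq\frac{p+1}{p-1}\,\chi<w.
\end{equation}
Every point with $m_y>1$ contributes at least $1/2$ to $\chi-w$. It follows that $\Gamma\cong\P^1$ and that there are exactly three such points. Then \eqref{e:w} reads
\[
1<\sum_{\substack{y\text{ not wild}\\ m_y>1}}\frac1{m_y}+\frac{2p}{p+1}\sum_{y\text{ wild}}\frac1{m_y}.
\]
A wild point contributes at most $2/(p+1)\leq1/4$. So exactly one point is wild, and the other two have orders $(2,2)$ or $(2,3)$. The former is excluded by $\chi\geq0$. In the latter case the wild order is less than $12p/(p+1)$. Therefore $p=7$ and the three orders are $(2,3,7)$. In particular $D_V=\Gamma$.

\medskip\noindent\textbf{Step 5: the configuration $(2,3,7)$.}
Let $-b$ be the self-intersection of $\Gamma$ on the minimal resolution $\widetilde V$ of $V$. On $V$ we have
\[
\Gamma^2=-b+\frac12+\frac{q}{3}+\frac{q'}{7}=\frac{j}{42},\qquad 1\leq q\leq2,\quad 1\leq q'\leq6.
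\]
Here $j$ is prime to $42$, and it is positive by Step 3. Since $7\mid\mult_\Gamma R$, the number $l=a(\Gamma)-c_\Gamma/7$ is an integer. The claim gives
\[
-\frac16=-\chi-w\leq R_V\cdot\Gamma=7\chi-7l\,\Gamma^2=\frac{1-lj}{6}<0.
\]
Thus $j=1$ and $l=2$.

From $j=1$ we get $(b,q,q')=(2,2,6)$, so the preimage of $\Gamma$ in $\widetilde V$ is a simple normal crossing divisor consisting of $(-2)$-curves. Hence every $(-1)$-curve in $D$ is exceptional over $\widetilde V$, and contracting it leaves a simple normal crossing divisor. From $l=2$ we get $a(\Gamma)>1$, so $\Gamma$ is exceptional over $Y$. Hence $D$ contains a $(-1)$-curve that is exceptional over $Y$. This contradicts the minimality of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}(1)]
Suppose that $p^2A^2>4\eo(X)$. The tangent sheaf is $T_X=\Om_X(A)$, so $\xi$ defines a locally split extension
\[
0\to T_X\to\cE\to\cO_X((p+1)A)\to0.
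\]
Its Chern classes are $c_1=(p+2)A$ and $c_2=c_2(\Om_X)+(p+1)A^2$. By Lemma \ref{l:c2}, $c_1^2>4c_2$.

List the classes $c_1(\cG_j)/\operatorname{rk}\cG_j$ of the Harder--Narasimhan factors as $M_1,M_2,M_3$, repeating each according to the rank. Put $x_i=M_i\cdot c_1/c_1^2$. Then $x_1\geq x_2\geq x_3$ and $\sum x_i=1$, while $x_3\geq0$ by Lemma \ref{l:slope}. By \eqref{e:Bog} and the Hodge index theorem,
\[
\tfrac12c_1^2<\sum M_i^2,\qquad M_i^2\leq x_i^2c_1^2.
\]
Hence $x_1\geq\sum x_i^2>1/2$, so $\cG_1$ has rank one. Moreover,
\[
M_1^2>\bigl(\tfrac12-(1-x_1)^2\bigr)c_1^2\geq\tfrac12x_1c_1^2 .
\]

By Lemma \ref{l:slope}, rank one subsheaves of $T_X$ have degree at most $A^2$. So $\cG_1$ maps isomorphically onto $\cO_X((p+1)A-G)$ for some $G\geq0$, and $\xi$ dies in $H^1(X,\Om_X(pK_X+G))$. The inequality $x_1>1/2$ means $2A\cdot G<pA^2$. The divisor $pA-G=M_1-A$ therefore has positive degree, and
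\[
(M_1-A)^2>x_1(p+2)\bigl(\tfrac12(p+2)-2\bigr)A^2>0.
\]
So it is big, which contradicts Proposition \ref{p:key}.
\end{proof}

\begin{rem}\label{r:Gor}
A canonical del Pezzo surface $T$ has $K_T^2\geq1$ and $\eo(T)\leq12-K_T^2\leq11$. As $p^2>44$, it is $F$-split. In particular, our surface $X$ is not Gorenstein.
\end{rem}

\subsection{Bounding the orbifold Euler number: Proof of Theorem \ref{t:C}(2)}

We begin with the fact behind \cite[Theorem 5.4]{LP26}. The argument goes back to \cite{CTW17}.

\begin{lem}\label{l:lc}
The pair $(X,B)$ is lc for every effective $\Q$-divisor $B\equiv-K_X$.
\end{lem}

\begin{proof}
Otherwise, tie-breaking at the log canonical threshold gives a birational morphism $S\to X$, possibly the identity, and a plt pair $(S,C+B_S)$ with $C$ prime and $-(K_S+C+B_S)$ ample. Run a $-(K_S+C)$-MMP $S\to Z$. It does not contract $C$, and the pushforward pair is plt with ample anti-log canonical divisor at each step.

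Thus $-(K_Z+C+\epsilon B_Z)$ is ample for $0<\epsilon\leq1$, and $(C,\Diff_C)$ is globally $F$-regular by (F1). Take $\epsilon$ small, and add a small effective divisor to make the index prime to $p$. Then (F4a) applies, and $X$ is $F$-split by (F3), a contradiction.
\end{proof}

Let $K_Y+\Delta$ be the pullback of $K_X$. Fix a component $C$ of $E$, let $d$ be its coefficient in $\Delta$, and put $a=1-d$. Let $S\to X$ be the extraction of $C$, and set
\[
\theta=\theta(C)=\max\{t\mid-(K_S+tC)\text{ is pseudo-effective}\}.
\]
Then $d<\theta\leq1$ by Lemma \ref{l:lc}.

Starting from $t=d$, increase $t$ as long as $-(K+tC)$ stays nef. When this is no longer possible, contract an extremal ray on which $K+tC$ vanishes and $C$ is positive, and continue. We obtain birational contractions
\[
S=S_0\to S_1\to\dots\to S_N
\]
of curves $e_1,\dots,e_N\neq C$, at times $d<t_1\leq\dots\leq t_N\leq\theta$. The surface $S_N$ has a Mori fibration over a point or over $\P^1$, for which $K+\theta C$ is relatively trivial. Each step is $K$-negative, so every $S_i$ is klt. On $S_i$ the divisor $-(K+dC)$ is nef and big, and it is positive on all curves other than $C$.

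For $t\geq t_i$, the crepant pullbacks of $(S_i,tC)$ to $S$ and to $Y$ have effective boundary. Lemma \ref{l:lc} therefore gives:
\begin{equation}\label{e:lc}
\text{if $t\geq t_i$ and $-(K_{S_i}+tC)\equiv B\geq0$, then $(S_i,tC+B)$ is lc.}
\end{equation}
If $x_0\in X$ is the image of $C$, then for each $i$
\begin{equation}\label{e:add}
\eo(X)=\frac1{n_{x_0}}+\eo(S_i\setminus C)+\sum_{j\leq i}\eo(e_j\setminus C),
\end{equation}
where $e_j\setminus C$ is taken in $S_{j-1}$.

\begin{lem}\label{l:chain}
Assume that $t_i<1$ and that $(S_i,C)$ is plt at $z\in C$. Let $f_1,\dots,f_l$ be the curves contracted to $z$ by $S\to S_i$, in the order of contraction, and let $\tau_1,\dots,\tau_l$ be the corresponding times. Put $\iota_j=1/(1-\tau_j)$. Then each $f_j$ meets $C$ in one point when it is contracted, and there are positive integers $\nu_j,q_j$ such that
\[
\eo(f_j\setminus C)=\frac1{\nu_j},\qquad \iota_j=\frac{\nu_j}{q_j},\qquad \sum_jq_j\leq n_z-1,\qquad \iota_j-\iota_{j-1}\geq\frac1{q_j}\quad(j\geq2).
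\]
\end{lem}

\begin{proof}
On the minimal resolution of $z$, the exceptional curves form a chain with $C$ attached at one end. The pair $(S_i,t_iC)$ is klt at $z$, and its crepant pullback to $Y$ is effective. So $Y$ is obtained over $z$ by blowing up nodes only. The fibre of $Y$ over $z$ is thus a chain $[b_1,\dots,b_s]$ attached to $C$. The curves $f_1,\dots,f_l$ occur along it in this order, since each meets $C$ when it is contracted.

Define vectors $u_0=(1,0)$, $u_1=(0,1)$ and $u_{h+1}=b_hu_h-u_{h-1}$. Let $v_j$ be the vector with the index of $f_j$, and let $v_{l+1}=u_{s+1}$. Put
\[
y_j=\det(u_0,v_j),\qquad \nu_j=\det(v_j,v_{j+1}),\qquad q_j=y_{j+1}-y_j .
\]
Then $y_{l+1}=n_z$. Just before $f_j$ is contracted, it meets $C$ at a point of order $y_j$, and its only other possible singular point has order $\nu_j$. The usual formulas for chains give
\[
C\cdot f_j=\frac1{y_j},\qquad f_j^2=-\frac{y_{j+1}}{y_j\nu_j},\qquad (K+C+f_j)\cdot f_j=-\frac1{\nu_j}.
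\]
Hence $(K+\tau_jC)\cdot f_j=0$ means $1-\tau_j=q_j/\nu_j$. This proves all but the last inequality.

Just before $f_{j-1}$ is contracted, $f_j$ is disjoint from $C$, so $(K+\tau_{j-1}C)\cdot f_j=(K+dC)\cdot f_j<0$. The contractions at time $\tau_{j-1}$ do not change this number. Thus $\iota_j>\iota_{j-1}$. On the other hand,
\[
\nu_jq_{j-1}-\nu_{j-1}q_j=y_j\det(v_j-v_{j-1},\,v_{j+1}-v_j).
\]
It follows that $\iota_j-\iota_{j-1}\geq y_j/(q_{j-1}q_j)\geq1/q_j$.
\end{proof}

We first treat the case where $\theta(C)=1$ for some $C$.

\begin{prop}\label{p:one}
Assume $\theta(C)=1$, and let $Z$ be the surface reached after all the steps with $t_i<1$.
\begin{enumerate}
\item The pair $(Z,C)$ is plt. The singular points on $C$ have orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and $K_Z+C$ is torsion of order $I=2,3,4,6$, respectively.
\item The associated cyclic cover $T\to Z$ is a canonical del Pezzo surface, on which the preimage of $C$ is a smooth anticanonical curve.
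\item We have $\eo(X)\leq8$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $K_Z+C\not\equiv0$. Then $S_N$ is fibred over $\P^1$, and $-(K_{S_N}+C)\equiv cF$ for a fibre $F$ and some $c>0$. Applying \eqref{e:lc} to every fibre shows that $(S_N,C)$ is plt. So $(C,\Diff_C)$ is globally $F$-regular by (F1). The divisor $K_{S_N}+C$ is linearly equivalent to a vertical divisor, and all fibres are irreducible. Adding a small effective vertical divisor, we can therefore make the index prime to $p$. Now (F4a) and (F3) give a contradiction.

Thus $K_Z+C\equiv0$. Then $aC\equiv-(K_Z+dC)$ is ample, and $Z$ is a klt del Pezzo surface. The pair $(Z,C)$ is lc by \eqref{e:lc}, and the different on the normalization $\P^1$ of $C$ has degree two. In the plt case we obtain the four lists of orders, and we define $I$ as in (1). Otherwise the coefficients are $(1,1)$ or $(\frac12,\frac12,1)$, and we put $I=2$.

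By the classification of lc pairs, $I(K_Z+C)$ is Cartier near $C$ and trivial on $C$. The group $H^1(Z,\cO_Z(I(K_Z+C)-C))$ is dual to $H^1(Z,\cO_Z((1-I)(K_Z+C)))$, which vanishes by (F5). Hence $I(K_Z+C)\sim0$. The non-plt case is now excluded by (F4b) and (F3), and (1) follows.

The cover $T\to Z$ is \'etale in codimension one and of degree prime to $p$. So $(T,C_T)$ is plt and $K_T+C_T\sim0$, where $C_T$ is the preimage of $C$. This gives (2).

It follows that $\eo(Z\setminus C)=\eo(T)/I\leq11/I$. By Lemma \ref{l:chain}, the morphism $S\to Z$ has at most $4,6,7,8$ steps in the four cases, and each step has $\nu_j\geq2$. By \eqref{e:add},
\[
\eo(X)\leq\tfrac12+\max\bigl\{\tfrac{11}2+2,\ \tfrac{11}3+3,\ \tfrac{11}4+\tfrac72,\ \tfrac{11}6+4\bigr\}=8.\qedhere
\]
\end{proof}

The remaining case splits according to the coefficients of $\Delta$.

\begin{prop}\label{p:light}
If $\theta(C)<1$ for all $C\subset E$ and every coefficient of $\Delta$ is less than $3/4$, then $\eo(X)\leq8-5K_X^2$.
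\end{prop}

\begin{proof}
For a singular point $x$, let $-b_1,\dots,-b_\ell$ be the self-intersections and $a_1,\dots,a_\ell$ the log discrepancies of the curves of $E$ over $x$. Put
\[
\mu_x=\ell+1-\frac1{n_x}-\sum(1-a_i)(b_i-2),\qquad \gamma_x=1-\sum a_i(b_i-2).
\]
Noether's formula on $Y$ reads $K_X^2+\eo(X)+\sum_x\mu_x=12$, and $\mu_x>0$ at Gorenstein singular points.

We have $|-K_X|=\emptyset$. Indeed, the crepant pullback of a member would be an integral divisor containing $E'=\Supp\Delta\neq\emptyset$, so that $\theta(C)\geq1$ for $C\subset E'$. Also $|2K_Y+E'|=\emptyset$. Riemann--Roch gives
\[
0\geq\chi(\cO_Y(-K_Y-E'))=1+K_X^2-\sum_{x\text{ non-Gorenstein}}\gamma_x .
\]
It therefore suffices to show that, at a non-Gorenstein point,
\[
\mu_x-4\gamma_x=\ell-3-\frac1{n_x}+\Sigma\geq0,\qquad\text{where }\Sigma=\sum(b_i-2)(5a_i-1).
\]
As $a_i>1/4$, we have $\Sigma>1/4$, which settles $\ell\geq3$. If $\ell=1$, then $3\leq b_1\leq7$ and the expression equals $(b_1-3)(7-b_1)/b_1$. If $\ell=2$, the possibilities are
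\[
\begin{array}{c|ccccccccc}
&[3,2]&[4,2]&[5,2]&[6,2]&[3,3]&[4,3]&[5,3]&[4,4]&[5,4]\\ \hline
\Sigma&2&16/7&2&16/11&3&32/11&17/7&8/3&40/19
\end{array}
\]
and in each case $\Sigma>6/5\geq1+1/n_x$.
\end{proof}

For large coefficients we need a well-known gap for log canonical thresholds.

\begin{lem}\label{l:lct}
If a reduced curve $C$ on a klt surface has log canonical threshold $c\in(3/4,1)$ at a point, then $c=5/6$ and $C$ is unibranch there.
\end{lem}

\begin{proof}
Extract one lc place $\Gamma\cong\P^1$. The different of $cC$ on $\Gamma$ has degree two, and its nonzero coefficients lie in $[1/2,1]$. At a point of $C\cap\Gamma$ there is only one branch of $C$, and the coefficient is $1-(1-c)/m\in(3/4,1)$ for some $m\in\Z_{>0}$. The other coefficients add up to a number in $(1,5/4)$. So there are exactly two of them, both less than $3/4$. They lie off $C$, so they are $1/2$ and $2/3$. Thus $1-c=m/6$, and $m=1$.
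\end{proof}

\begin{prop}\label{p:heavy}
If $\theta(C)<1$ for all $C\subset E$ and some coefficient of $\Delta$ is at least $3/4$, then $\eo(X)<8$.
\end{prop}

\begin{proof}
Choose $C$ with $d$ maximal, and put $Z=S_N$. Since $3/4<\theta<1$, the equation $\theta\,C\cdot F=2$ for a fibre $F$ has no solution. So $\rho(Z)=1$ and $K_Z+\theta C\equiv0$.

\medskip\noindent\textbf{Step 1: the contracted curves.}
Each $e_i$ is a $(-1)$-curve both on $Y$ and on the minimal resolution of $S_{i-1}$, so these surfaces agree near $e_i$. As $S_i$ is klt, $e_i$ meets at most two curves that are exceptional over $S_{i-1}$, transversally and over distinct points of $S_{i-1}$. If there are two, they are not both $(-2)$-curves, so one has coefficient at least $1/3$ in $\Delta$. The neighbours of $C$ in $E$ have coefficient at least $d/2$. Since $\Delta\cdot e_i<1$ and $d\geq3/4$, we conclude that $E\cdot e_i\leq2$ and that $E+\sum e_i$ is a simple normal crossing divisor. The $e_i$ are pairwise disjoint on $Y$ by negative definiteness.

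The boundary of the crepant pullback of $(Z,\theta C)$ is supported on this divisor. Its coefficients along $E$ are less than one by hypothesis. The coefficient of $e_i$ is the sum of those of its neighbours minus one, so it is also less than one. Hence $(Z,\theta C)$ is klt, and so is each $(S_i,\theta C)$.

There are thus two kinds of steps. If $e_i$ meets $C$ in two points of $S_{i-1}$, then $\eo(e_i\setminus C)=0$ and the contraction lowers $e(C)$ by one. If it meets $C$ in one point, then the equality $(K+t_iC)\cdot e_i=0$, computed on $Y$, forces a second neighbour with positive coefficient. So $e_i\setminus C$ contains a non-Gorenstein point, and $\eo(e_i\setminus C)\leq1/3$.

We distribute weights among the \emph{branches} of $C$, that is, the points $b$ of its normalization. A step of the first kind gives weight $1/2$ to one branch at each of the two points. A step of the second kind gives weight $\eo(e_i\setminus C)$ to one branch at its point. Let $W_b$ be the total weight of $b$, and let $W=\sum W_b$. Since $e(Z)=3$, formula \eqref{e:add} yields
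\[
\eo(X)\leq\tfrac13+1+W.
\]
We shall prove that $W<13/2$.

\medskip\noindent\textbf{Step 2: the weight of a branch.}
Put
\[
n=\lfloor1/a\rfloor\geq4,\qquad x=n(1-\theta)\in(0,1),\qquad\Lambda=\log(1/x).
\]
Let $\delta_b$ be the coefficient of $b$ in the different of $(Z,C)$. Consider the steps whose curve passes through the image of $b$. As $(K+C)\cdot e_i>0$, each of them strictly decreases the log discrepancy, with respect to $K+C$, of every divisor centred on $e_i$.

First come the steps whose image is a plt point of the pair with boundary $C$. Apply Lemma \ref{l:chain} to them. We have $\iota_j>1/a\geq n$, so $\nu_j\geq5$, and $\iota_1-\iota_0\geq1/q_1$ if we put $\iota_0=n$. Their total weight is
\[
\sum_j\frac1{q_j\iota_j}\leq\sum_j\frac{\iota_j-\iota_{j-1}}{\iota_j}\leq\log\frac{\iota_l}{n}\leq\Lambda .
\]
If $(Z,C)$ is plt at the image of $b$, and this point has order $m$, then $\delta_b=1-1/m$ and
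\begin{equation}\label{e:plt}
W_b\leq\min\{\Lambda,\ (m-1)/5\}.
\end{equation}
In particular $W_b=W_b\delta_b+W_b/m\leq(\Lambda+\frac15)\delta_b$.

Otherwise $\delta_b\geq1$. At most one step has an image that is lc but not plt. So $W_b\leq\Lambda+\frac12$ if $(Z,C)$ is lc at the image of $b$. If some step has a non-lc image, then the threshold there is $5/6$ by Lemma \ref{l:lct}, and $\theta<5/6$. A further step would lower the threshold, which that lemma forbids. The point is unibranch, so all steps are of the second kind and $W_b\leq\Lambda+\frac23$. This last case requires $x\geq2/3$.

Put $\kappa=(K_Z+C)\cdot C>0$, so that $\sum\delta_b=2+\kappa$. We have shown that
\begin{equation}\label{e:W}
W\leq(\Lambda+\zeta)(2+\kappa),\qquad\text{where }\zeta=\tfrac12\text{ if }x<\tfrac23,\text{ and }\zeta=\tfrac23\text{ otherwise}.
\end{equation}

\medskip\noindent\textbf{Step 3: a bound for $\kappa$.}
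We estimate $K_Z^2$ on a ruled model (cf.\ \cite{Jia13}). The minimal resolution of $Z$ is dominated by $Y$, and it is $\P^2$ or dominates some $\F_s$. A curve on $Y$ of self-intersection $-b\leq-2$ has log discrepancy at most $2/b$. By the choice of $C$, this gives $s\leq2/a$, so $s\leq2n+1$. Since $\vol(-K_{\F_s})=(s+2)^2/s$ for $s\geq2$, we obtain in all cases
\[
K_Z^2\leq\frac{(2n+3)^2}{2n+1}\leq\frac{121}{36}\,n .
\]
Using $\theta\geq1-x/4$, we find
\[
\kappa=\frac{1-\theta}{\theta^2}K_Z^2\leq\Bigl(\frac{22}{12-3x}\Bigr)^2x .
\]
Thus $\kappa\leq6x$, and $\kappa\leq4x$ when $x\leq1/3$.

\medskip\noindent\textbf{Step 4: conclusion.}
For $0<c\leq6$ and $\zeta\leq2/3$, the function $(\log(1/x)+\zeta)(2+cx)$ is decreasing, because $cx(\log(1/x)+\zeta-1)\leq c\exp(\zeta-2)<2$. Its values at
\[
(x,\zeta,c)=(\tfrac23,\tfrac23,6),\quad(\tfrac13,\tfrac12,6),\quad(\tfrac18,\tfrac12,4)
\]
are all less than $6.45$. By \eqref{e:W}, this settles the case $x\geq1/8$.

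Let $x<1/8$. Then $(Z,C)$ is lc, $0<\kappa<1/2$, and $\Lambda\leq\log(4/\kappa)$. Write the nonzero $\delta_b$ as $1-1/m_i$, with $2\leq m_1\leq m_2\leq\dots\leq\infty$. Their sum lies in $(2,5/2)$. So the list is either $(2,2,m_3,m_4)$ with $m_3\leq3$, or a triple with $1/2<\sum1/m_i<1$.

Suppose that it is a triple with $m_2\geq8$. Then $m_1\leq3$, $m_2<\infty$ and $\kappa\geq1/4$. Step 2 gives $W\leq\frac25+2\log16+\frac12<6.45$.

In the remaining cases, the branches other than the last have total weight at most $2$ by \eqref{e:plt}; note that $m_1\leq5$ for a triple. Their coefficients add up to more than $1$, hence to at least $7/6$. If the last $m_i$ is at most $20$, its weight is at most $19/5$. Otherwise $\kappa\geq7/60$, and its weight is at most $\log(240/7)+\frac12<4.1$. So $W<6.1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}(2)]
Propositions \ref{p:one}, \ref{p:light} and \ref{p:heavy} cover all cases.
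\end{proof}

\subsection{Global \texorpdfstring{$F$}{F}-regularity: Proof of Theorem \ref{t:A}}

\begin{proof}[Proof of Theorem \ref{t:A}]
The morphism from $X$ to its anticanonical model is crepant, and its target is a klt del Pezzo surface of the same degree. By (F3), we may assume that $-K_X$ is ample. As $p^2K_X^2>32$, Theorem \ref{t:C} shows that $X$ is $F$-split, and we conclude by (F2). If $rK_X$ is Cartier, then $rK_X^2$ is a positive integer, so $K_X^2\geq1/r$. This gives the last assertion.
\end{proof}

\subsection{Sharpness: Proof of Theorem \ref{t:B}}

\begin{example}\label{e:small}
Let $p\leq5$ and $N\geq3$. Take disjoint sections $C_0,C_\infty$ of $\F_N$ with $C_0^2=-N$. In three fibres, blow up the point on $C_\infty$ and then nodes, so that these fibres become the chains
\[
[2,1,2],\qquad[3,1,2,2],\qquad[5,1,2,2,2,2],
\]
read from $C_0$ to $C_\infty$. Next, blow up $l$ times the point where $C_0$ meets the first fibre. That fibre now contains two $(-1)$-curves $e$ and $e'$, with $e$ meeting $C_0$. Contract all curves of self-intersection at most $-2$ in this configuration. The resulting surface $X$ has the cyclic quotient singularities $[3,N+l,5]$, $[2,\dots,2,3]$, $A_1$, $A_2$ and $A_4$. One computes
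\begin{gather*}
-K_X\equiv C_\infty+\tfrac8{15}e+\tfrac1{15}e',\qquad -K_X\cdot C_\infty=N-1,\\
-K_X\cdot e=\frac8{15(N+l)-8}-\frac1{2l+1},\qquad -K_X\cdot e'=\frac{l+1}{2l+1}.
\end{gather*}
Every curve meets $C_\infty\cup e\cup e'$. Hence, for $l\gg N$, the divisor $-K_X$ is ample and $K_X^2\geq N-1$. Contracting $e$ produces a star-shaped singularity whose arms have determinants $(2,3,5)$. It is not strongly $F$-regular \cite{Har98b}, so $X$ is not globally $F$-regular.
\end{example}

The weights in the next example are taken from the list of Johnson and Koll\'ar \cite{JK01}. The use of a supersingular curve follows \cite{CTW18}.

\begin{example}\label{e:JK}
Let $p>5$, and let $n$ be the least odd integer with $4n\geq p+1$, so that $4n\leq p+7$. Choose a reduced binary quartic $Q$ such that $w^2=Q(y,z)$ is a supersingular elliptic curve. This means $Q^{(p-1)/2}\in(y^p,z^p)$. Put $f=xt^2+Q(y,z)+x^{2n}$ and
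\[
X=\{f=0\}\subset\P(2,n,n,2n-1).
\]
This hypersurface is quasi-smooth and well formed. So it is a klt del Pezzo surface with $\cO_X(-K_X)=\cO_X(1)$ and
\[
K_X^2=\frac{2}{n(2n-1)}\geq\frac{16}{(p+5)(p+7)}.
\]
Suppose that a term $(xt^2)^\alpha Q^\beta x^{2n\gamma}$ of $f^{p-1}$ is not in $(x^p,y^p,z^p,t^p)$. Then $\alpha\leq(p-1)/2$ and $\beta\leq(p-3)/2$. So $\gamma\geq1$, and the exponent of $x$ is at least $(p+1)/2+2n-1\geq p$, which is absurd. By Fedder's criterion \cite{Fed83}, $X$ is not $F$-split.

Similarly, for $p=17$ consider $\{t^2+yz^3+y^6+x^9=0\}\subset\P(2,3,5,9)$. A product of these four monomials with all exponents below $17$ has at most $8+6+1<16$ factors. So this surface is not $F$-split, and it has $p^2K_X^2=289/15$.
\end{example}

The upper bound in Theorem \ref{t:B}(3) rests on a refinement of Remark \ref{r:Gor}.

\begin{lem}\label{l:pole}
Let $T$ be a canonical del Pezzo surface of degree $\delta$, and let $C\in|-K_T|$ be smooth. Put $h=6$ if $\delta=1$, $h=4$ if $\delta\in\{2,3\}$, and $h=2$ if $\delta\geq4$. Then $\bigl(T,(1-\frac h{p-1})C\bigr)$ is $F$-split.
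\end{lem}

\begin{proof}
By duality, we need a $2$-form in $H^0(T,\cO_T(K_T+(h+1)C))$ that is not killed by $\cC$. Blowing up general points of $C$ and taking the anticanonical model, we reduce to $\delta\in\{1,2,4\}$. By Remark \ref{r:Gor}, some form with a pole of order at most $p$ along $C$ is not killed by $\cC$. Since $\cC$ kills exact forms, it suffices to lower a pole of order $j+1$, for $h<j<p$, by subtracting an exact form.

Let $\psi$ generate $H^0(T,\cO_T(K_T+C))$, and define a bracket on $\cO(T\setminus C)$ by $du\wedge dv=\{u,v\}\psi$. Filter this ring by pole order. By (F5), the graded ring is $\mathcal R=\bigoplus_jH^0(C,\cO_C(jC))$. It inherits a bracket of degree zero, defined by a homogeneous generator of its canonical module. We must show that $\mathcal R_j$ is spanned by brackets. For homogeneous $g,u,v$ of total degree $j$, Cartan's formula for the Euler field gives
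\[
j\,g\{u,v\}=(\deg u)\{gu,v\}-(\deg v)\{gv,u\}.
\]
So it is enough to show that the ideal generated by the brackets contains $\mathcal R_j$ for $j>h$.

For $\delta=1,2$, the ring $\mathcal R$ is a hypersurface of degree $h$ with weights $(1,2,3)$ or $(1,1,2)$. The ideal is its Jacobian ideal, and the socle of the quotient has degree $3h-2h=h$. For $\delta=4$, the ring is defined by $\sum x_i^2=\sum\lambda_ix_i^2=0$ with distinct $\lambda_i$. The ideal contains all $x_ix_{i'}$ with $i\neq i'$, and hence all cubics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Assertion (1) is Example \ref{e:small}, and (2) follows from Example \ref{e:JK} and Theorem \ref{t:A}.

For (3), take a sequence of non-$F$-split klt del Pezzo surfaces $X$ with $p\to\infty$. By (2) and (F2), it remains to show that $\limsup p^2K_X^2\leq16$. We use two consequences of Alexeev's work, which hold uniformly in the base field (see \cite{AM04} and \cite[Section 3]{Kaw22}). First, $\epsilon$-klt del Pezzo surfaces have bounded Gorenstein index. Second, for lc surface pairs that are numerically trivial over a point or a curve and have coefficients in a DCC set, the horizontal coefficients take only finitely many values.

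By Theorem \ref{t:C} we have $K_X^2\to0$, so the Gorenstein index tends to infinity. Choose $C\subset E$ with $d$ maximal. The first fact gives $d\to1$, and hence $\theta(C)\to1$. The second fact, applied to $(S_N,\theta C)$, shows that $\theta(C)=1$ for all but finitely many members of the sequence.

Let $Z$, $I$ and $T$ be as in Proposition \ref{p:one}, and let $h$ be as in Lemma \ref{l:pole}. Write $c$ for the self-intersection of $C$ on $Z$, so that $T$ has degree $\delta=Ic\leq9$. If $I=2$, then $c$ is an integer and $\delta$ is even. In every case it follows that
\[
h^2c=h^2\delta/I\leq16.
\]
The nef divisor $-(K_S+dC)$ pushes forward to a divisor numerically equivalent to $aC$. Hence $K_X^2\leq a^2c$.

Since $C^2<0$ on $S$, the morphism $S\to Z$ has at least one step. Let $S'\to Z$ be the last one, and let $1-s$ be its time. By Lemma \ref{l:pole} and $p\nmid I$, the pair $(Z,(1-\frac h{p-1})C)$ is $F$-split. Its index is prime to $p$. If $h/(p-1)\leq s$, then its crepant pullback to $S$ is effective, and $X$ is $F$-split by (F3). Therefore $s<h/(p-1)$.

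Put $\chi'=-(K_{S'}+C)\cdot C$, and let $c'$ be the self-intersection of $C$ on $S'$. By Lemma \ref{l:chain}, the last step strictly increases the order of a point of $C$, and all these orders are at most $6$. So $\chi'\geq1/60$. The step is crepant at time $1-s$, which gives $\chi'+sc'=sc$. Nefness of $-(K_{S'}+dC)$ gives $\chi'+ac'\geq0$. Eliminating $c'$ and using $c\leq9/2$, we obtain
\[
\frac1a\geq\frac1s-\frac c{\chi'}>\frac{p-1}h-270 .
\]
Thus $p^2K_X^2\leq p^2a^2c\leq h^2c\,(1+O(1/p))\leq16+O(1/p)$, as required.
\end{proof}

\end{document}
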